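\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assDET}{Assumption DET}
\newtheorem*{assLDP}{Assumption LDP}
\newtheorem*{assPOS}{Assumption POS}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{A short proof of the reduction of metastable\\
continuous-space Markov chains to a finite set}
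\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Berglund showed that a weak random perturbation of a map with $N$ stable fixed points, observed at every $m$th visit near these points, is approximated uniformly in time by a Markov chain with $N$ states, whose transition probabilities are known up to exponentially small relative errors. We give a short proof of this theorem, which uses no spectral theory. The reduced matrix is obtained from a quadratic fixed-point equation. A single inequality then gives the uniform approximation when read in the supremum norm, and the relative errors when read in a norm weighted by the quasipotential. The argument also improves the exponent in the approximation error, and allows any initial law in place of the quasistationary one.
\end{abstract}

\leftline{\small 2020 {\it Mathematical Subject Classification.\/} 60J05 (primary), 60F10, 37H05 (secondary).}

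\section{Introduction and informal statement of results}
\label{sec:intro}

This note deals with Markov chains obtained by perturbing a deterministic map with noise of small intensity $\sigma$. Iterated maps with additive noise and random Poincar\'e maps~\cite{BB} are the standard examples. If the map has $N$ stable fixed points, the chain spends long periods in small neighbourhoods $B_1,\dots,B_N$ of these points, and only rarely passes from one to another. The main theorem of Berglund~\cite[Thm.~3.3]{B} describes these passages, at all times, by a Markov chain on $\{1,\dots,N\}$. Our purpose is to give a simpler proof of it.

\paragraph*{Main results.}

We use three of the four assumptions of~\cite{B}. They are stated in Section~\ref{sec:setup}, where Remark~\ref{rem:conv} lists the conventions that are tacit in~\cite{B} and explicit here.
\begin{enumerate}
\item \textbf{Deterministic limit:} every orbit of the map converges to one of finitely many fixed points, $N$ of which are stable.
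\item \textbf{Large-deviation principle:} the kernel has a rate function. It determines the cost $H(i,j)$ of going from the $i$th to the $j$th stable point. The smallest such cost is called $H_0$.
\item \textbf{Positivity:} a Doeblin-type condition holds in each $B_i$, after a subexponential number $n_0$ of steps.
\end{enumerate}
Let $Q$ be the kernel of the chain watched only in $B_1\cup\dots\cup B_N$, and let $\eps$ be its largest probability of changing sets in one step. The first result is non-asymptotic, and needs only positivity.

\begin{proposition}[Proposition~\ref{prop:main}]
If $n_0\eps$ is small, there is an $N\times N$ matrix $A$ such that $Q^n(x,B_j)=(A^n)_{ij}+\mathcal{O}(n_0\eps)$, uniformly in $n$ and in $x\in B_i$. The same matrix obeys weighted versions of this estimate.
\end{proposition}

A suitable choice of weight then gives Berglund's theorem, in a slightly stronger form.

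\begin{theorem}[Theorem~\ref{thm:main}]
Let $m$ be of exponential order $\e^{\theta/\sigma^2}$, with $\theta>0$ small. Then $P=A^m$ is a stochastic matrix, and $(P^n)_{ij}$ approximates $Q^{nm}(x,B_j)$ for all $n$ and $x\in B_i$, with an error of exponential order at most $\e^{-H_0/\sigma^2}$. Each $P_{ij}$ agrees with $Q^m(x,B_j)$ up to a relative error of exponential order at most $1/m$.
\end{theorem}

The relative error is the delicate point, because the $P_{ij}$ have different exponential sizes. For this reason, \cite[Sect.~6.4]{B} sets norm estimates aside and works entry by entry. That proof first establishes a spectral gap, using Feynman--Kac formulas and several results of~\cite{BB}. It then constructs biorthogonal bases of the leading spectral subspaces, expands two Riesz projectors by the Cayley--Hamilton theorem, and compares their entries through decompositions over jump times.

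Our observation is that a norm estimate does suffice, if each entry is divided by its expected size. A triangle inequality makes the resulting norm submultiplicative, and in this norm the transitions between different $B_i$ are a perturbation of size roughly $1/m$. One application of the contraction principle then replaces all the steps just listed. Apart from that principle, the only result we quote is Doeblin's theorem. The large-deviation estimates are proved in full.

\paragraph*{Related results.}

The closest work is~\cite{B}, and we know of no other proof of its theorem. Besides the statement, we take from it the corrected costs $H_s$ of Section~\ref{ssec:weight} with their triangle inequality, and the idea of counting jump times for the lower bound. Both are proved again here.

Treating a chain as a perturbation of a block-diagonal one goes back to Simon and Ando~\cite{SA}; see also Courtois and Louchard~\cite{CL}. The construction of invariant subspaces through a quadratic equation is Stewart's method~\cite{St73}, and he studied nearly uncoupled finite chains in~\cite{St84}. Exponential weights are a classical way of turning norm bounds into off-diagonal decay, as in the works of Combes and Thomas~\cite{CT} and Jaffard~\cite{Ja}. Our contribution is to combine these tools, with weights built from the quasipotential. The appendix follows the method of Freidlin and Wentzell~\cite[Chapt.~6]{FW}, which Kifer~\cite{Ki} developed in discrete time.

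Other reductions address different questions. Trace processes were brought into metastability by Beltr\'an and Landim~\cite{BL}, and Marcondes and Vaienti~\cite{MV} recently obtained convergence to a finite chain, on a given time scale, for random maps. Kurtz and Swanson~\cite{KS} use eigenfunctions to couple a Markov process with a finite chain. Blassel~\cite{Bl} proves time-uniform coarse-graining bounds for finite-state processes conditioned on survival.

\paragraph*{Structure of the paper.}

Section~\ref{sec:setup} gives the assumptions, and Section~\ref{sec:main} the two results. They are proved in Sections~\ref{sec:proof_prop} and~\ref{sec:proof_thm}. The appendix derives the transition estimates stated in Section~\ref{sec:setup}.

\section{Set-up and assumptions}
\label{sec:setup}

Let $\X\subset\R^d$ be the closure of a bounded open set. Topological notions are relative to $\X$. For small $\sigma>0$, let $(X_n)_{n\geq0}$ be a Markov chain on $\X$ with kernel $K_\sigma$. We write $\PP^x$ or $\PP^\mu$ for its law, $\tau^+_C=\inf\{n\geq1\colon X_n\in C\}$ for the first return time to a set $C$, and $\tau^{+,n}_C$ for the $n$th return time, with $\tau^{+,0}_C=0$.

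\subsection{Singular deterministic limit}

\begin{assDET}
The map $\Pi\colon\X\to\X$ is of class $\mathcal{C}^2$, its set $F$ of fixed points is finite, and every orbit converges to a point of $F$. At the points $x^\star_1,\dots,x^\star_N\in F$, the Jacobian matrix has spectral radius less than $1$. The other points of $F$ are linearly unstable, and each of them is a limit of points whose orbits converge to stable fixed points.
\end{assDET}

We take $N\geq2$, the case $N=1$ being trivial. Let $B_1,\dots,B_N$ be disjoint closed neighbourhoods of $x^\star_1,\dots,x^\star_N$, independent of $\sigma$ and of diameter at most $\delta$. Set $\M=B_1\cup\dots\cup B_N$.

\subsection{Large-deviation principle}

\begin{assLDP}
There is a lower semicontinuous function $I\colon\X\times\X\to[0,\infty)$ such that, for every $x\in\X$, every open set $O$ and every closed set $C$,
\begin{align}
 \liminf_{\sigma\to0,\;x'\to x}\sigma^2\log K_\sigma(x',O)&\geq-\inf_{y\in O}I(x,y)\;,
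 \label{eq:ldp_O}\\
 \limsup_{\sigma\to0,\;x'\to x}\sigma^2\log K_\sigma(x',C)&\leq-\inf_{y\in C}I(x,y)\;,
 \label{eq:ldp_C}
\end{align}
where $x'=x$ is allowed. The function $I$ vanishes exactly on the graph of $\Pi$, and is continuous at $(z,z)$ for each $z\in F$.
\end{assLDP}

The cost of a sequence of points is $I(x_0,\dots,x_n)=\sum_{k=1}^nI(x_{k-1},x_k)$. The quasipotential $V(x,y)$ is the infimum of the costs of sequences from $x$ to $y$ with $n\geq1$. It satisfies the triangle inequality. We put
\[
 H(i,j)=V(x^\star_i,x^\star_j)\;,\qquad H_0=\min_{i\neq j}H(i,j)\;.
\]

\begin{remark}[Conventions]
\label{rem:conv}
Our formulation spells out three points on which the proof in~\cite{B} relies. We do not claim the theorem without them.
\begin{enumerate}
\item The chain of~\cite{B} is first defined on a larger domain, but \cite[Sect.~3]{B} imposes the assumptions on the kernel of its trace on $\X$. That kernel is our $K_\sigma$. The set $\X$ is compact in \cite[Sect.~1]{B}, and bounded and open in \cite[Sect.~2]{B}. We use the compact version.
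\item The large-deviation bounds are displayed in~\cite{B} for fixed $x$, but \cite[App.~A]{B} applies them to paths, and uniformly in the starting point. The limit $x'\to x$ expresses this uniformity. Some uniformity is necessary: bounds for fixed $x$ survive any change of $K_\sigma(x,\cdot)$ on the annulus $\sigma<|x-x^\star_1|<2\sigma$, including one that sends these points straight to $B_2$.
\item The last property in Assumption DET is inferred in \cite[App.~A.2]{B} from the positive codimension of stable manifolds. This inference is valid if, for instance, $\Pi$ is a local diffeomorphism. We state the property because a general map may collapse an open set into a stable manifold.
\end{enumerate}
\end{remark}

\subsection{Trace process}

The trace process on $\M$ is the Markov chain $Z_n=X_{\tau^{+,n}_\M}$, and $Q$ denotes its kernel. For small $\delta$ and $\sigma$, the return times are finite by~\eqref{eq:hit} below, so that the Harris recurrence assumption of~\cite{B} will not be needed.

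\begin{proposition}[Transition estimates]
\label{prop:ldp}
One has $H_0>0$. For every $\eta>0$ there is a $\delta_0>0$ with the following property. If $\delta\leq\delta_0$, there is an integer $T$ such that, for all small $\sigma$, all $i\neq j$ and all $x\in B_i$,
\begin{align}
 Q(x,B_j)&\leq\e^{-[H(i,j)-\eta]/\sigma^2}\;,
 \label{eq:upper}\\
 \PP^x\{Z_n\in B_j\text{ for some }n\leq T\}&\geq\e^{-[H(i,j)+\eta]/\sigma^2}\;.
 \label{eq:lower}
\end{align}
\end{proposition}

The proof is in Appendix~\ref{app}. Assumptions DET and LDP enter only through this proposition. The two bounds, with $T=1$, form the estimate that opens \cite[Sect.~6.1]{B}. Thus Sections~\ref{sec:proof_prop} and~\ref{sec:proof_thm} apply in any setting, compact or not, in which the proof of~\cite{B} does.

\subsection{Uniform positivity}

Let $Q_i(x,\cdot)=Q(x,\cdot\cap B_i)$, for $x\in B_i$, be the kernel of the trace process killed on leaving $B_i$.

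\begin{assPOS}
There are a constant $L\geq1$ and integers $n_0=n_0(\sigma)\geq1$, with $\sigma^2\log n_0\to0$ as $\sigma\to0$, such that
\begin{equation}
\label{eq:pos}
 Q_i^{n_0}(x',\cdot)\leq L\,Q_i^{n_0}(x,\cdot)
 \qquad\text{for all $i$ and all $x,x'\in B_i$\;.}
\end{equation}
\end{assPOS}

This is the integrated form of the condition on densities in~\cite{B}. We require neither $L<2$ nor $\Pi(B_i)\subset B_i$.

\section{Main results}
\label{sec:main}

A \emph{weight} is an $N\times N$ matrix $w$ such that
\[
 w_{ii}=1\;,\qquad 1\leq w_{ij}\leq w_{i\ell}\,w_{\ell j}\qquad\text{for all $i,j,\ell$\;.}
\]
We measure the coupling between the sets $B_i$ by
\[
 \eps_w=\max_i\,\sup_{x\in B_i}\,\sum_{j\neq i}w_{ij}\,Q(x,B_j)\;.
\]
For the weight $w\equiv1$ we simply write $\eps$. Note that $\eps\leq\eps_w$ for every weight.

\begin{proposition}[Weighted reduction]
\label{prop:main}
Let $Q$ be any Markov kernel on $\M$ that satisfies~\eqref{eq:pos} and $48Ln_0\eps\leq1$. There is a real $N\times N$ matrix $A$, whose rows sum to $1$, such that for all $n\geq0$, all $i,j$ and all $x\in B_i$,
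\begin{equation}
\label{eq:plain}
 \bigl|Q^n(x,B_j)-(A^n)_{ij}\bigr|\leq144Ln_0\eps\;.
\end{equation}
For every weight $w$ with $48Ln_0\eps_w\leq1$, one also has, with the same $A$,
\begin{align}
 w_{ij}\,Q^n(x,B_j)&\leq(1+\eps_w)^n\;,
 \label{eq:weighted1}\\
 w_{ij}\,\bigl|Q^n(x,B_j)-(A^n)_{ij}\bigr|&\leq144Ln_0\eps_w(1+\eps_w)^n\;.
 \label{eq:weighted2}
\end{align}
\end{proposition}

Call a sequence of indices $i=\gamma_0,\gamma_1,\dots,\gamma_p=j$, with distinct consecutive terms, an \emph{optimal path} of length $p$ if $\sum_{k=1}^pH(\gamma_{k-1},\gamma_k)=H(i,j)$. Let $p(i,j)$ be the greatest length of such a path. An optimal path has no loops, by the triangle inequality and $H_0>0$. Hence $p(i,i)=0$, and $1\leq p(i,j)\leq N-1$ for $i\neq j$.

\begin{theorem}[Approximation by a finite Markov chain]
\label{thm:main}
Under Assumptions DET, LDP and POS, there is a $\theta_0>0$, depending only on $H$, with the following property. Let $\theta\in(0,\theta_0]$, let the integers $m=m(\sigma)$ satisfy $\sigma^2\log m\to\theta$, and let $\eta>0$. If $\delta$ is small enough, then for all sufficiently small $\sigma$, the matrix $P=A^m$ is stochastic and the following holds for all $i,j$.
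\begin{enumerate}
\item The Markov chain $(Y_n)_{n\geq0}$ with transition matrix $P$ satisfies
\begin{equation}
\label{eq:thm1}
 \bigl|\PP^x\{X_{\tau^{+,nm}_\M}\in B_j\}-\PP^i\{Y_n=j\}\bigr|\leq\e^{-[H_0-\eta]/\sigma^2}
\end{equation}
for all $x\in B_i$ and all $n\geq0$.
\item For every probability measure $\mu$ on $B_i$,
\begin{equation}
\label{eq:thm2}
 \biggl|\frac{P_{ij}}{\PP^\mu\{X_{\tau^{+,m}_\M}\in B_j\}}-1\biggr|\leq\e^{-[\theta-\eta]/\sigma^2}\;.
\end{equation}
\item The transition probabilities satisfy
\begin{equation}
\label{eq:thm3}
 \e^{-[H(i,j)-p(i,j)\theta+\eta]/\sigma^2}\leq P_{ij}\leq\e^{-[H(i,j)-p(i,j)\theta-\eta]/\sigma^2}\;.
\end{equation}
\end{enumerate}
\end{theorem}

Taking for $\mu$ the quasistationary distribution of $Q_i$, one recovers all the assertions of \cite[Thm.~3.3]{B}. There, the right-hand side of~\eqref{eq:thm1} is $C(\e^{-[\widehat H_{\min}-\eta]/\sigma^2}+\varrho^{nm})$, where $\varrho$ comes from the spectral gap and $H_0-(N-1)\theta\leq\widehat H_{\min}\leq H_0$. We obtain the exponent $H_0$ itself, and no transient term. The spectral gap estimate \cite[Prop.~3.1]{B} is a separate statement, which we neither use nor reprove. The exact identity of \cite[Sect.~6.5]{B} has a counterpart as well, see Remark~\ref{rem:exact}.

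\section{Proof of Proposition~\ref{prop:main}}
\label{sec:proof_prop}

\subsection{Weighted norms on kernels}

We use bounded signed kernels whose source and target are each either $\M$ or $\{1,\dots,N\}$. Give the label $[x]=i$ to the points $x$ of $B_i$, and to the index $i$ itself. For a weight $w$, set
\[
 \norm{R}_w=\sup_x\int w_{[x][y]}\,|R|(x,\mathrm{d}y)\;,
\]
where $|R|(x,\cdot)$ is the total variation measure of $R(x,\cdot)$. All these norms are equivalent. Since $w_{[x][z]}\leq w_{[x][y]}w_{[y][z]}$, the composition of kernels satisfies
\[
 \norm{RS}_w\leq\norm{R}_w\norm{S}_w\;.
\]
Since $w_{ii}=1$, the norm of a kernel that preserves labels does not depend on $w$. Finally, $\norm{Q}_w\leq1+\eps_w$, which already proves~\eqref{eq:weighted1}.

\subsection{The decoupled chain}

Suppress the transitions between different sets, by putting
\begin{equation}
\label{eq:D}
 D(x,\cdot)=Q_i(x,\cdot)+Q(x,\M\setminus B_i)\,\delta_x\qquad\text{for $x\in B_i$\;.}
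\end{equation}
This is a Markov kernel on each $B_i$. The difference $E=Q-D$ satisfies $E\one=0$ and $\norm{E}_w\leq2\eps_w$.

Doeblin's theorem~\cite[Thm.~16.2.4]{MT} states the following. If the measures $D^{n_0}(x,\cdot)$ of a Markov kernel $D$ all dominate one measure of mass $c>0$, then $D$ has a unique invariant probability measure $\nu$, and $|D^n(x,\cdot)-\nu|$ has mass at most $2(1-c)^{\lfloor n/n_0\rfloor}$.

Fix $x'\in B_i$. By~\eqref{eq:pos}, we have $D^{n_0}(x,\cdot)\geq L^{-1}Q_i^{n_0}(x',\cdot)$ for all $x\in B_i$, and $Q_i^{n_0}(x',B_i)\geq1-n_0\eps\geq\frac12$. So the theorem applies on $B_i$ with $c=1/(2L)$, and gives an invariant law $\nu_i$. Define
\[
 U(x,j)=\one_{B_j}(x)\;,\qquad
 \Lambda(i,\cdot)=\nu_i\;,\qquad
 G=\sum_{n\geq0}(D^n-U\Lambda)\;.
\]
These kernels preserve labels. For every weight, we therefore have $\norm{U}_w=\norm{\Lambda}_w=1$ and $\norm{G}_w\leq2n_0/c=4Ln_0$. The definitions and the invariance $\Lambda D=\Lambda$ give
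\begin{equation}
\label{eq:algebra}
 \Lambda U=\id\;,\qquad DU=U\;,\qquad\Lambda G=0\;,\qquad(\id-D)G=\id-U\Lambda\;.
\end{equation}

\subsection{The fixed-point equation}

We look for a kernel $\Psi$ from $\M$ to $\{1,\dots,N\}$, close to $U$, such that $Q\Psi=\Psi A$ for some matrix $A$. Such kernels are bounded measurable maps from $\M$ to $\R^N$, and form a Banach space. Consider the map
\[
 \Phi(\Psi)=U+G(\id-\Psi\Lambda)E\Psi\;.
\]
Let $w$ be a weight with $48Ln_0\eps_w\leq1$, and set $\beta=8Ln_0\eps_w$, so that $\norm{G}_w\norm{E}_w\leq\beta\leq\frac16$. On the ball $\norm{\Psi-U}_w\leq1$ we have $\norm{\Psi}_w\leq2$, and hence
\begin{align*}
 \norm{\Phi(\Psi)-U}_w&\leq6\beta\leq1\;,\\
 \norm{\Phi(\Psi)-\Phi(\Psi')}_w
 &=\norm{G(\id-\Psi\Lambda)E(\Psi-\Psi')-G(\Psi-\Psi')\Lambda E\Psi'}_w\\
 &\leq5\beta\norm{\Psi-\Psi'}_w\;.
\end{align*}
Thus $\Phi$ is a contraction of this ball, and the iterates $\Phi^k(U)$ converge to a fixed point $\Psi$ with
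\begin{equation}
\label{eq:Psi}
 \norm{\Psi-U}_w\leq6\beta\;.
\end{equation}
The iterates do not depend on $w$, so \emph{the same $\Psi$ serves for all these weights}. Since $E\one=0$, the map $\Phi$ preserves the property $\Psi\one=\one$, which therefore holds for the fixed point.

By~\eqref{eq:algebra}, the equation $\Psi=\Phi(\Psi)$ implies $\Lambda\Psi=\id$. Then $\Lambda(\id-\Psi\Lambda)=0$, and
\[
 (\id-D)\Psi=(\id-U\Lambda)(\id-\Psi\Lambda)E\Psi=E\Psi-\Psi\Lambda E\Psi\;.
\]
Since $Q=D+E$, this reads
\begin{equation}
\label{eq:intertwine}
 Q\Psi=\Psi A\;,\qquad\text{where }A=\id+\Lambda E\Psi\;.
\end{equation}
The matrix $A$ satisfies $A\one=\one$. Iterating~\eqref{eq:intertwine} gives $Q^n\Psi=\Psi A^n$ and $A^n=\Lambda Q^n\Psi$, whence
\[
 Q^nU-UA^n=Q^n(U-\Psi)+(\Psi-U)\Lambda Q^n\Psi\;.
\]
With~\eqref{eq:Psi} and $\norm{\Psi}_w\leq2$, we conclude that
\[
 \norm{Q^nU-UA^n}_w\leq18\beta\norm{Q}_w^n=144Ln_0\eps_w\norm{Q}_w^n\;.
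\]
For $x\in B_i$, the $(x,j)$ entry of $Q^nU-UA^n$ is $Q^n(x,B_j)-(A^n)_{ij}$. If $w\equiv1$, then $\norm{Q}_w=1$ and we obtain~\eqref{eq:plain}. In general $\norm{Q}_w\leq1+\eps_w$, and we obtain~\eqref{eq:weighted2}.
\qed

\begin{remark}[Exact relation between the two chains]
\label{rem:exact}
The functions $\psi_j=\Psi(\cdot,j)$ are uniformly within $48Ln_0\eps$ of $\one_{B_j}$. In the setting of Theorem~\ref{thm:main}, the identity $A^{nm}=\Lambda Q^{nm}\Psi$ reads
\[
 \PP^i\{Y_n=j\}=\EE^{\nu_i}\bigl[\psi_j(Z_{nm})\bigr]\qquad\text{for all $n\geq0$\;.}
\]
So the linear map $\mu\mapsto\mu\Psi$ sends the law of $Z_{nm}$ to that of $Y_n$. Here $\nu_i$ is a probability measure, whereas the corresponding identity in~\cite{B} starts from a signed measure.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof_thm}

\subsection{Choice of the weight}
\label{ssec:weight}

For $s\geq0$, let $H_s(i,j)=H(i,j)-p(i,j)s$.

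\begin{lemma}
\label{lem:weight}
There is a $\theta_0>0$ such that $w_{ij}=\e^{H_s(i,j)/\sigma^2}$ is a weight for all $s\in[0,2\theta_0]$.
\end{lemma}

\begin{proof}
We have $H_s(i,i)=0$, and $H_s\geq0$ for $s\leq H_0/N$. It remains to check that $H_s(i,j)\leq H_s(i,\ell)+H_s(\ell,j)$ for each of the finitely many triples. If this inequality is strict at $s=0$, it persists for small $s$. If it is an equality at $s=0$, then optimal paths from $i$ to $\ell$ and from $\ell$ to $j$ concatenate to an optimal path. In that case $p(i,j)\geq p(i,\ell)+p(\ell,j)$, and the inequality holds for all $s\geq0$.
\end{proof}

The claims of the theorem weaken as $\eta$ grows, so we may assume $\eta<\theta$. Put
\[
 \kappa=\frac{\eta}{4N}\;,\qquad s=\theta+2\kappa\leq2\theta_0\;,\qquad w_{ij}=\e^{H_s(i,j)/\sigma^2}\;.
\]
Take $\delta$ small enough for Proposition~\ref{prop:ldp} to hold with $\kappa$ in place of $\eta$. All inequalities below are meant for small $\sigma$. By~\eqref{eq:upper}, and since $p(i,j)\geq1$ for $i\neq j$,
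\begin{equation}
\label{eq:eps}
 \eps\leq N\e^{-[H_0-\kappa]/\sigma^2}\;,\qquad
 \eps_w\leq N\e^{-[\theta+\kappa]/\sigma^2}\;.
\end{equation}
In particular, $m\eps\leq m\eps_w\to0$. As $n_0$ is subexponential, we also have $288Ln_0\eps_w\leq\e^{-\theta/\sigma^2}$. So Proposition~\ref{prop:main} applies, with $(1+\eps_w)^m\leq2$, and gives for $x\in B_i$
\begin{equation}
\label{eq:mstep}
 Q^m(x,B_j)\leq\frac{2}{w_{ij}}\;,\qquad
 \bigl|Q^m(x,B_j)-P_{ij}\bigr|\leq\frac{\e^{-\theta/\sigma^2}}{w_{ij}}\;.
\end{equation}

\subsection{Lower bound on transition probabilities}

\begin{lemma}
\label{lem:lower}
For all $i,j$ and all $x\in B_i$, one has $Q^m(x,B_j)\geq\e^{-[H_\theta(i,j)+2N\kappa]/\sigma^2}$.
\end{lemma}

\begin{proof}
We have $(1-\eps)^m\geq\frac12$, which settles the case $i=j$.

Let $k\neq\ell$, $y\in B_k$ and $\lfloor m/N\rfloor\leq n\leq m$. For $0\leq r<\lfloor n/T\rfloor$, consider the event that $Z$ stays in $B_k$ up to time $rT$, first enters $B_\ell$ during the next $T$ steps, and then stays there up to time $n$. These events are disjoint. By~\eqref{eq:lower} and the strong Markov property, each has probability at least $(1-\eps)^n\e^{-[H(k,\ell)+\kappa]/\sigma^2}$. Therefore
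\[
 Q^n(y,B_\ell)\geq\tfrac12\lfloor n/T\rfloor\,\e^{-[H(k,\ell)+\kappa]/\sigma^2}
 \geq\e^{-[H(k,\ell)-\theta+2\kappa]/\sigma^2}\;.
\]
For $i\neq j$, write $m$ as a sum of $p(i,j)$ integers, each at least $\lfloor m/N\rfloor$. The claim follows from the Chapman--Kolmogorov equation, by multiplying these bounds along an optimal path of length $p(i,j)$.
\end{proof}

\subsection{Proof of the main approximation result}

Fix $i,j$ and a probability measure $\mu$ on $B_i$. Write
\[
 q=\PP^\mu\{Z_m\in B_j\}\;,\qquad h=\e^{-H_\theta(i,j)/\sigma^2}\;,\qquad b=\e^{2N\kappa/\sigma^2}\;,
\]
so that $b^2=\e^{\eta/\sigma^2}$ and $1/w_{ij}\leq hb$. Integrating~\eqref{eq:mstep} and Lemma~\ref{lem:lower} against $\mu$, we find
\[
 \frac hb\leq q\leq2hb\;,\qquad
 |P_{ij}-q|\leq\e^{-\theta/\sigma^2}hb\leq\e^{-[\theta-\eta]/\sigma^2}q\;.
\]
This proves~\eqref{eq:thm2}. It also gives $h/(2b)\leq P_{ij}\leq3hb$, and hence~\eqref{eq:thm3} as soon as $b\geq3$. In particular, the entries of $P$ are positive. Since $P\one=A^m\one=\one$, the matrix $P$ is stochastic.

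Finally, $\PP^i\{Y_n=j\}=(A^{nm})_{ij}$. By~\eqref{eq:plain} and~\eqref{eq:eps}, the left-hand side of~\eqref{eq:thm1} is at most $144LNn_0\,\e^{-[H_0-\kappa]/\sigma^2}\leq\e^{-[H_0-\eta]/\sigma^2}$.
\qed

\appendix

\section{Proofs for Section~\ref{sec:setup}}
\label{app}

All bounds in this appendix hold for $\sigma$ below a threshold that does not depend on the starting point.

\subsection{Large deviations for finite sequences}

\begin{lemma}
\label{lem:paths}
Let $a\in\R$.
\begin{enumerate}
\item[(a)] Let $C$ be closed and $O$ open, with $\inf_{y\in O}V(x,y)<a$ for all $x\in C$. There is an integer $T$, independent of $\sigma$, such that $\PP^x\{\tau^+_O\leq T\}\geq\e^{-a/\sigma^2}$ for all $x\in C$.
\item[(b)] If $I>a$ on a closed set $\Gamma\subset\X^{n+1}$, then $\PP^x\{(X_0,\dots,X_n)\in\Gamma\}\leq\e^{-a/\sigma^2}$ for all $x\in\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $x\in C$, choose a sequence $x=x_0,\dots,x_n\in O$, and numbers $a_k>I(x_{k-1},x_k)$ with sum $a$. Set $O_n=O$. For $k=n,\dots,1$ in turn, \eqref{eq:ldp_O} provides an open neighbourhood $O_{k-1}$ of $x_{k-1}$ on which $K_\sigma(\cdot,O_k)\geq\e^{-a_k/\sigma^2}$. Hence $K^n_\sigma(\cdot,O)\geq\e^{-a/\sigma^2}$ on $O_0$. Finitely many such sets $O_0$ cover $C$, and we take for $T$ the largest of the corresponding $n$.

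(b) For closed sets $C,C'$, compactness and~\eqref{eq:ldp_C} give
\[
 \limsup_{\sigma\to0}\sigma^2\log\sup_{x\in C}K_\sigma(x,C')\leq-\min_{C\times C'}I\;.
\]
By lower semicontinuity, each point of $\Gamma$ has a closed neighbourhood $C_0\times\dots\times C_n$ with $\sum_k\min_{C_{k-1}\times C_k}I>a$. By the Markov property, this neighbourhood has probability $o(\e^{-a/\sigma^2})$, uniformly in $x$. Finitely many of them cover $\Gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ldp}}

\emph{Positivity of $H_0$.} Choose a norm on $\R^d$ in which the Jacobian matrix of $\Pi$ at $x^\star_i$ is a strict contraction. For small $r>0$, the compact set
\[
 \{(x,y)\in\X^2\colon\norm{x-x^\star_i}\leq r\leq\norm{y-x^\star_i}\}
\]
does not meet the graph of $\Pi$, so that $I$ has a positive minimum on it. Every sequence from $x^\star_i$ to another stable fixed point has a step in this set. Hence $H_0>0$.

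\medskip\noindent
\emph{The lower bound.} Let $\alpha=\eta/(5|F|)$. Choose $\delta_0$ such that the closed balls of radius $\delta_0$ around the points of $F$ are disjoint, and $I(x,y)<\alpha$ whenever $x$ and $y$ lie in the same ball. For $z\in F$, let $W_z=B_i$ if $z=x^\star_i$, and let $W_z$ be the ball around $z$ if $z$ is unstable. Set $W=\bigcup_zW_z$. By the triangle inequality,
\begin{equation}
\label{eq:V}
 |V(x,y)-V(z,z')|<2\alpha\qquad\text{for $x\in W_z$ and $y\in W_{z'}$\;.}
\end{equation}
Apply Lemma~\ref{lem:paths}(a) with $C=B_i$, $O=\interior B_j$ and $a=H(i,j)+2\alpha$. If $X$ reaches $B_j$ within $T$ steps, then so does $Z$. This proves~\eqref{eq:lower}.

\medskip\noindent
\emph{The return time to $\M$.} From any $x$, follow the orbit of $\Pi$, at no cost, until it enters the interior of some $W_z$ at a positive time. If $z$ is unstable, jump at a cost less than $\alpha$ to a point of $W_z$ whose orbit converges to a stable fixed point, and follow that orbit. This shows that Lemma~\ref{lem:paths}(a) applies with $C=\X$, $O=\interior\M$ and $a=\alpha$. If $T_1$ is the integer it provides, the Markov property at the multiples of $T_1$ yields
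\begin{equation}
\label{eq:hit}
 \EE^x[\tau^+_\M]\leq T_1\e^{\alpha/\sigma^2}\leq\e^{2\alpha/\sigma^2}\qquad\text{for all $x\in\X$\;.}
\end{equation}

\medskip\noindent
\emph{One passage between fixed points.} The open sets $\Pi^{-n}(\interior W)$, $n\geq1$, cover $\X$. So do those with $n\leq T_2$, for some $T_2$. The compact set $\X\times(\X\setminus\interior W)^{T_2}$ then contains no orbit segment, so that $I>c$ on it for some $c>0$. By Lemma~\ref{lem:paths}(b) and the Markov property,
\[
 \PP^x\{\tau^+_W>kT_2\}\leq\e^{-kc/\sigma^2}\;.
\]
Fix $k$ with $kc\geq\max_{F\times F}V$. For $1\leq n\leq kT_2$, apply Lemma~\ref{lem:paths}(b) to $W_z\times\X^{n-1}\times W_{z'}$, on which $I>V(z,z')-2\alpha$ by~\eqref{eq:V}. Adding these bounds, we get for $x\in W_z$
\begin{equation}
\label{eq:hop}
 \PP^x\{X_{\tau^+_W}\in W_{z'}\}\leq(kT_2+1)\,\e^{-[V(z,z')-2\alpha]/\sigma^2}\leq\e^{-[V(z,z')-3\alpha]/\sigma^2}\;.
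\end{equation}

\medskip\noindent
\emph{The upper bound.} Let $(\xi_n)$ be the trace of $X$ on $W$, and let $\zeta\leq\tau^+_\M$ be its first return time to $\M$. Say that a passage $z\to z'$ occurs at time $n$ if $n<\zeta$, $\xi_n\in W_z$ and $\xi_{n+1}\in W_{z'}$. Sum over $n$, using~\eqref{eq:hit} and~\eqref{eq:hop}. From any starting point $x\in W$, the probability that such a passage ever occurs is at most
\[
 \EE^x[\zeta]\,\e^{-[V(z,z')-3\alpha]/\sigma^2}\leq\e^{-[V(z,z')-5\alpha]/\sigma^2}\;.
\]
Suppose that $\xi_0\in B_i$ and $\xi_\zeta\in B_j$, with $j\neq i$. Erase the loops from the sequence of visited sets $W_z$. This leaves distinct points $x^\star_i=z_0,z_1,\dots,z_r=x^\star_j$ of $F$ such that the passages $z_0\to z_1,\dots,z_{r-1}\to z_r$ occur in this order. For a given sequence $(z_0,\dots,z_r)$, apply the strong Markov property each time the next required passage is completed. The probability that they all occur is at most
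\[
 \prod_{\ell=1}^r\e^{-[V(z_{\ell-1},z_\ell)-5\alpha]/\sigma^2}\leq\e^{-[H(i,j)-5(|F|-1)\alpha]/\sigma^2}\;.
\]
There are finitely many such sequences, and $5(|F|-1)\alpha<\eta$. This proves~\eqref{eq:upper}.
\qed

\end{document}
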